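\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{matheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}

\title[On Projections of Supercompact Prikry Forcing]{On Projections of Supercompact Prikry Forcing without Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda>\kappa$ be regular and not the successor of a singular cardinal of cofinality below $\kappa$. Benhamou and Goldberg proved that under $\diamondsuit(S^\lambda_{\geq\kappa})$, the $\lambda$-supercompact Prikry forcing absorbs all ${<}\kappa$-strategically closed forcings of size at most $\lambda$. We give a short combinatorial proof, which does not need the ultrafilter to be normal. We also give a short proof of their second main theorem, that some $\kappa$-distributive forcing of size $\kappa^+$ is not absorbed, and extend it to every regular $\lambda>\kappa$.
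\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the forcing notions which acquire a generic filter in a supercompact Prikry extension. Our aim is to give simpler proofs of the two main theorems of Benhamou-Goldberg \cite{BG} on this subject.

For a normal measure on $\kappa$ there is little to find. By Gitik-Kanovei-Koepke \cite{GKK}, every intermediate model of the Prikry extension, other than the ground model, is a Prikry extension for the same measure. The tree Prikry forcing is richer, and Benhamou-Gitik-Hayut \cite{BGH} related its distributive subforcings to $\kappa$-complete extensions of the filter of dense open sets.

Consider now the forcing $Pr_T(\U)$ associated with a fine $\kappa$-complete ultrafilter $\U$ on $P_\kappa(\lambda)$. Benhamou-Thei-Weltsch \cite{BTW} showed that when $\kappa$ is $2^\lambda$-strongly compact, each $\kappa$-distributive forcing of size $\leq\lambda$ is absorbed by $Pr_T(\U)$ for a suitable $\U$. They asked what happens for normal $\U$, and in particular whether $Add(\lambda,1)$ and $Col(\kappa,\lambda)$ are absorbed. The positive part of the answer in \cite{BG} is the normal case of the following theorem.

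\begin{matheorem}\label{main1}
Let $\U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$, where $\lambda>\kappa$ is regular and is not the successor of a singular cardinal of cofinality below $\kappa$. If $\diamondsuit(S^\lambda_{\geq\kappa})$ holds, then $Pr_T(\U)$ weakly projects to every ${<}\kappa$-strategically closed forcing $\Q$ of size at most $\lambda$.
\end{matheorem}

The proof in \cite{BG} takes place in the ultrapower by $\U$. It uses a chain of elementary submodels, an auxiliary game along the image of that chain, a comparison of this game with strategic closure, and a projection criterion from \cite{BTW}. We need none of these. For each $x\in P_\kappa(\lambda)$ we play the ordinary closure game in $V$, with one round for each element of $x$. A counting argument shows that the outcome lies in a given dense open set as soon as $x$ contains one particular ordinal, so fineness is all that is asked of $\U$. This answers, under $\diamondsuit(S^{\kappa^+}_\kappa)$, the question about non-normal ultrafilters in \cite[\S3.1]{BG}.

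Two ideas in our proof are borrowed. Meeting the sets guessed by a diamond sequence comes from a construction of Woodin, presented in \cite[\S3.1]{BG} and turned into a strategy for a game in \cite[\S3.2]{BG}. Building a descending sequence of conditions along the Prikry sequence is the method of \cite[Claim 12]{BGH}; see also \cite{BTW}.

The negative part of the answer in \cite{BG} is the case $\lambda=\kappa^+$ of the next theorem.

\begin{matheorem}\label{main2}
Let $\lambda>\kappa$ be regular and let $\kappa$ be $\lambda$-supercompact. There is a $\kappa$-distributive forcing $\Q$ of size $\lambda$ such that for no normal $\U$ on $P_\kappa(\lambda)$ does $Pr_T(\U)$ add a $V$-generic filter for $\Q$.
\end{matheorem}

As in \cite{BG}, the example shoots a club. In place of their analysis of conditions in finite iterated ultrapowers, we use the Prikry property and a diagonal intersection. These show that a stationary subset of $S^\lambda_{<\kappa}$ can only be destroyed in an intermediate model where $\lambda$ has countable cofinality (Theorem \ref{preservation}), which answers the last question of \cite[\S4]{BG}.

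The results that we quote are classical, and no result of \cite{BG} or \cite{BTW} is used. We do not revisit the independence result of \cite{BG} for successors of singular cardinals.

\section{Preliminaries}

Throughout, $\kappa<\lambda$ are uncountable regular cardinals. The sets $S^\lambda_{\geq\kappa}$, $S^\lambda_{<\kappa}$ and $S^\lambda_\omega$ consist of the limit ordinals below $\lambda$ with the indicated cofinalities.

\subsection{Forcing preliminaries}
We write $q\leq p$ when $q$ extends $p$, and $\Q/p$ for the set of extensions of $p$. Every forcing has a weakest condition. A forcing is \emph{$\kappa$-distributive} if any fewer than $\kappa$ dense open sets have dense intersection.

\begin{definition}
An order preserving map $\pi\colon\mathbb{P}\to\Q$ is a \emph{weak projection} if for each $p\in\mathbb{P}$ there is $q^*\leq\pi(p)$ such that every $q\leq q^*$ has an extension in $\pi[\mathbb{P}/p]$.
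\end{definition}

The following reformulation is standard. It shows in particular that the image of a generic filter under a weak projection generates a generic filter.

\begin{lemma}\label{weak}
An order preserving map $\pi\colon\mathbb{P}\to\Q$ is a weak projection iff $\pi^{-1}[D]$ is dense for every dense open $D\subseteq\Q$.
\end{lemma}

\begin{proof}
For the forward direction, apply the definition to some $q\leq q^*$ in $D$. Conversely, suppose the definition fails at $p$. Let $D$ be the open set of conditions with no extension in $\pi[\mathbb{P}/p]$. It is dense below $\pi(p)$ and contains every condition incompatible with $\pi(p)$, so it is dense. But $\pi^{-1}[D]$ contains no extension of $p$.
\end{proof}

\begin{definition}
The \emph{closure game of length $\gamma$ below $p$} is played as follows. In round $i<\gamma$, Good plays a common extension of $p$ and all earlier moves, and Bad replies with an extension of that condition. Good wins by being able to move in every round. The forcing is \emph{${<}\kappa$-strategically closed} if Good has a winning strategy for every $p$ and every $\gamma<\kappa$.
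\end{definition}

\subsection{Ultrafilter preliminaries}
An ultrafilter $\U$ on $P_\kappa(\lambda)$ is \emph{fine} if $\{x\mid\alpha\in x\}\in\U$ for all $\alpha<\lambda$. It is \emph{normal} if it is fine, $\kappa$-complete and closed under the diagonal intersections
$$\Delta_{\beta<\lambda}B_\beta=\{x\mid x\in B_\beta\text{ for all }\beta\in x\}.$$
If there is a fine $\kappa$-complete $\U$, then $\kappa$ is measurable, and hence inaccessible.

\begin{theorem}[Solovay \cite{Sol}; see also \cite{Gol}]\label{solovay}
Let $\U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$, with $\lambda$ regular.
\begin{enumerate}
\item $\delta^{<\kappa}=\delta$ for every cardinal $\delta\leq\lambda$ with $\cf(\delta)\geq\kappa$.
\item If $\U$ is normal, then $x\mapsto\sup x$ is one-to-one on some set in $\U$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{arithmetic}
Under the hypotheses of Main Theorem \ref{main1}, $\delta^{<\kappa}<\lambda$ for all cardinals $\delta<\lambda$.
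\end{corollary}

\begin{proof}
We may assume $\delta\geq\kappa$. If $\delta^+<\lambda$, apply (1) to $\delta^+$. If $\delta^+=\lambda$, then $\cf(\delta)\geq\kappa$ and (1) applies to $\delta$.
\end{proof}

\subsection{The Prikry forcings}
These forcings originate in Magidor's work \cite{Mag}. For $x,y\in P_\kappa(\lambda)$, let $x\prec y$ mean that $x\subseteq y$ and $|x|<|y\cap\kappa|$. A \emph{stem} is a finite $\prec$-increasing sequence.

\begin{definition}
Let $\U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$. A condition in $Pr_T(\U)$ is a pair $(s,T)$ such that:
\begin{enumerate}
\item $T$ is a set of stems closed under initial segments, $s\in T$, and every member of $T$ is comparable with $s$ under end extension;
\item $\Succ_T(t)=\{x\mid t^\smallfrown x\in T\}\in\U$ for every $t\in T$ which end extends $s$.
\end{enumerate}
We set $(s',T')\leq(s,T)$ if $s'$ end extends $s$ and $T'\subseteq T$.
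\end{definition}

Note that for each $x\in\Succ_T(s)$, the condition $(s,T)$ has an extension with stem $s^\smallfrown x$. This is the only property of the forcing needed for Main Theorem \ref{main1}.

For normal $\U$, the forcing $Pr_T(\U)$ is equivalent to the forcing $Pr(\U)$ of pairs $(s,B)$ with $s$ a stem and $B\in\U$. Here $(s',B')\leq(s,B)$ if $s'$ end extends $s$ by elements of $B$ and $B'\subseteq B$. In Section \ref{stationary} we use the following basic facts; see \cite[\S1.4]{Git}.

\begin{fact}\label{prikry}
Let $\U$ be normal.
\begin{enumerate}
\item If $B_s\in\U$ for every stem $s$, then
$$\{x\mid x\in B_s\text{ whenever }s^\smallfrown x\text{ is a stem}\}\in\U.$$
\item (Prikry property) For every stem $s$ and sentence $\varphi$ of the forcing language, some condition $(s,B)$ decides $\varphi$.
\item Let $G\subseteq Pr(\U)$ be generic, and let $\langle x_n\mid n<\omega\rangle$ be the union of its stems. Then $(s,B)\in G$ iff $s$ is an initial segment of this sequence and all later terms lie in $B$. Every $B\in\U$ contains all but finitely many $x_n$, and so $\bigcup_n x_n=\lambda$.
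\end{enumerate}
\end{fact}

\section{Constructing generic filters from diamond}

In this section we fix a $\diamondsuit(S^\lambda_{\geq\kappa})$-sequence $\langle A_\alpha\mid\alpha\in S^\lambda_{\geq\kappa}\rangle$. Thus $A_\alpha\subseteq\alpha$, and for every $D\subseteq\lambda$ there are stationarily many $\alpha\in S^\lambda_{\geq\kappa}$ with $A_\alpha=D\cap\alpha$. For all other $\alpha<\lambda$ put $A_\alpha=\emptyset$. We identify the conditions of a forcing $\Q$ of size at most $\lambda$ with ordinals below $\lambda$.

\subsection{Main Theorem \ref{main1}}
The main step does not involve an ultrafilter.

\begin{lemma}\label{key}
Suppose that $\delta^{<\kappa}<\lambda$ for all $\delta<\lambda$. Let $\Q\subseteq\lambda$ be ${<}\kappa$-strategically closed and let $p\in\Q$. Then there is $F_p\colon P_\kappa(\lambda)\to\Q/p$ such that for every dense open $D\subseteq\Q$ there is $\alpha<\lambda$ with
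$$\alpha\in x\ \Longrightarrow\ F_p(x)\in D\qquad\text{for all }x\in P_\kappa(\lambda).$$
\end{lemma}

\begin{proof}
For each $\rho<\kappa$, fix a winning strategy $\sigma_\rho$ for Good in the closure game of length $\rho+1$ below $p$. Given $y\subseteq\lambda$ with $\otp(y)\leq\rho$, label the first $\otp(y)$ rounds by the elements of $y$ in increasing order. Let Good follow $\sigma_\rho$, and let Bad obey this rule:
\begin{itemize}
\item[$(*)$] In the round labeled $\alpha$, play the least ordinal in $A_\alpha\cap\Q$ which extends Good's move. If there is none, repeat Good's move.
\end{itemize}
Let $m(\rho,y)$ be the move of Good in round $\otp(y)$, the first round after the labeled ones. Define
$$F_p(x)=m(\otp(x),x).$$
Observe that for $\alpha\in x$, in the run defining $F_p(x)$, Good's move in the round labeled $\alpha$ is $m(\otp(x),x\cap\alpha)$.

Let $D$ be dense open. For each $\beta<\lambda$ there are fewer than $\lambda$ conditions $m(\rho,y)$ with $y\subseteq\beta$. As $\lambda$ is regular, there is $f(\beta)<\lambda$ such that each of them has an extension in $D\cap f(\beta)$. Choose $\alpha\in S^\lambda_{\geq\kappa}$ which is closed under $f$ and satisfies $A_\alpha=D\cap\alpha$.

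Suppose that $\alpha\in x$. Since $|x|<\kappa\leq\cf(\alpha)$, there is $\beta<\alpha$ with $x\cap\alpha\subseteq\beta$. Hence $m(\otp(x),x\cap\alpha)$ has an extension in $D\cap f(\beta)\subseteq A_\alpha$. By $(*)$, Bad's move in the round labeled $\alpha$ lies in $A_\alpha\subseteq D$. Since $F_p(x)$ extends this move and $D$ is open, $F_p(x)\in D$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
By Corollary \ref{arithmetic}, the lemma provides $F_p$ for every $p\in\Q$. Let $q_\emptyset$ be the weakest condition of $\Q$, and define by recursion on stems
$$q_{s^\smallfrown x}=F_{q_s}(x)\leq q_s.$$
Then $\pi(s,T)=q_s$ is order preserving. Given a condition $(s,T)$ and a dense open $D\subseteq\Q$, take $\alpha$ as in the lemma for $F_{q_s}$ and $D$. By fineness, some $x\in\Succ_T(s)$ contains $\alpha$. Any extension of $(s,T)$ with stem $s^\smallfrown x$ is mapped to $F_{q_s}(x)\in D$. By Lemma \ref{weak}, $\pi$ is a weak projection.
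\end{proof}

\begin{remark}
We can make $\pi$ onto. For $q\in\Q$ and $s=\langle\{q\}\rangle$, set $q_s=q$ instead, and continue the recursion as before. In the density argument choose $x$ with at least two elements. Every $q$ is now forced by some condition to belong to the generic filter $\dot H$ induced by $\pi$. Therefore $b\mapsto\|b\in\dot H\|$ is a complete embedding of $RO(\Q)$ into $RO(Pr_T(\U))$.
\end{remark}

\subsection{Diagonally distributive forcings}
In \cite[\S3.2]{BG} the theorem is obtained for a somewhat larger class of forcings. We check that our argument covers this class as well. Nothing else in the paper depends on this subsection.

Let $\gamma<\kappa$. A $\subseteq$-increasing sequence $\langle N_i\mid i<\gamma\rangle$ of elementary submodels of $H_\theta$ is \emph{playful} for $p$ and $\Q$ if $(\kappa+1)\cup\{p,\Q\}\subseteq N_0$ and $(\bigcup_{j<i}N_j)^{<\kappa}\subseteq N_i$ for all $i$. The associated game is the closure game of length $\gamma$ below $p$ with two changes: the moves of round $i$ must lie in $N_i$, and Good wins only if Good's moves also have a lower bound. The forcing $\Q$ is \emph{${<}\kappa$-diagonally distributive} if, for all large $\theta$, Bad has no winning strategy in any of these games.

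\begin{proposition}
Lemma \ref{key}, and hence Main Theorem \ref{main1}, also holds for ${<}\kappa$-diagonally distributive $\Q$.
\end{proposition}

\begin{proof}
Using $\delta^{<\kappa}<\lambda$ for $\delta<\lambda$, choose an increasing chain $\langle N_\alpha\mid\alpha<\lambda\rangle$ of elementary submodels of $H_\theta$, each of size less than $\lambda$, such that:
\begin{enumerate}
\item $(\kappa+1)\cup\{p,\Q\}\subseteq N_0$, and $N_0$ contains the map identifying conditions with ordinals;
\item $\alpha\cup(\bigcup_{\beta<\alpha}N_\beta)^{<\kappa}\subseteq N_\alpha$;
\item $N_\alpha=\bigcup_{\beta<\alpha}N_\beta$ when $\cf(\alpha)\geq\kappa$.
\end{enumerate}
Put $F_p(\emptyset)=p$. For nonempty $x\in P_\kappa(\lambda)$ the sequence $\langle N_\alpha\mid\alpha\in x\rangle$ is playful, and $(*)$ is a legal strategy for Bad in its game because $A_\alpha\subseteq N_\alpha$. Fix a run in which Bad follows $(*)$ and loses. Let $F_p(x)$ be a lower bound for all moves of this run; if there is a last round, take Bad's last move.

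Given a dense open $D$, let $f(\beta)<\lambda$ be such that every condition in $N_\beta$ has an extension in $D\cap f(\beta)$, and choose $\alpha$ as in Lemma \ref{key}. If $\alpha\in x$, then by (3), Good's move in the round labeled $\alpha$ lies in $N_\beta$ for some $\beta<\alpha$. So Bad's reply lies in $A_\alpha\subseteq D$, and $F_p(x)\in D$.
\end{proof}

\section{Stationary sets in intermediate models}\label{stationary}

The following theorem was proved in \cite[\S4]{BG}, using the $\omega$-th iterated ultrapower, under the stronger assumptions that $\lambda$ remains regular in $N$ and that $N$ has no new sequences of length less than $\kappa$. The last step of our proof, where a function is iterated to singularize $\lambda$, is taken from the end of the proof of their second main theorem.

\begin{theorem}\label{preservation}
Let $\U$ be a normal ultrafilter on $P_\kappa(\lambda)$, with $\lambda>\kappa$ regular, and let $G\subseteq Pr(\U)$ be $V$-generic. Let $V\subseteq N\subseteq V[G]$ be a transitive model of $ZFC$ in which $\cf(\lambda)>\omega$. If $S\subseteq S^\lambda_{<\kappa}$ is stationary in $V$, then $S$ is stationary in $N$.
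\end{theorem}

\begin{proof}
Suppose that $C\in N$ is a club in $\lambda$ disjoint from $S$. Choose a name $\dot C$ for $C$ which every condition forces to be a closed subset of $\lambda$ disjoint from $S$. (Let it denote $\emptyset$ whenever a given name for $C$ fails to denote such a set.)

\begin{claim}
For every stem $s$ there is $b(s)<\lambda$ such that for each $\beta<\lambda$, some condition $(s,B_{s,\beta})$ forces $\dot C\cap(b(s),\beta)=\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, by the Prikry property, for each $\alpha<\lambda$ there are $f(\alpha)<\lambda$ and $E_\alpha\in\U$ such that $(s,E_\alpha)$ forces $\dot C\cap(\alpha,f(\alpha))\neq\emptyset$. Take $\gamma\in S$ closed under $f$, and a cofinal $z\subseteq\gamma$ with $|z|<\kappa$. Then $(s,\bigcap_{\alpha\in z}E_\alpha)$ forces that $\gamma$ is a limit point of $\dot C$, and so that $\gamma\in\dot C\cap S$. This is impossible.
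\end{proof}

Continue to work in $V$. By normality and Fact \ref{prikry}(1),
$$B=\{x\mid x\in B_{s,\beta}\text{ whenever }s^\smallfrown x\text{ is a stem and }\beta\in x\}\in\U.$$
Fix $X\in\U$ such that for each $\delta<\lambda$, fewer than $\lambda$ members of $X$ have supremum at most $\delta$. For $\lambda=\kappa^+$ we can take $X=P_\kappa(\lambda)$, and in general we use Theorem \ref{solovay}(2). Since $\kappa$ is inaccessible, fewer than $\kappa$ stems end in any given $x$. Hence
$$g(\delta)=\sup\{b(s)\mid s\text{ ends in some }x\in X\text{ with }\sup x\leq\delta\}$$
defines a nondecreasing function $g\colon\lambda\to\lambda$ in $V$. Let $h(\delta)$ be the least element of $C$ above $g(\delta)$. Then $h$ is nondecreasing and belongs to $N$.

Let $\langle x_n\mid n<\omega\rangle$ be the generic sequence, let $\delta_n=\sup x_n$, and fix $m$ such that $x_n\in B\cap X$ for all $n\geq m$. Consider $n\geq m$ and put $s=\langle x_0,\dots,x_n\rangle$. If $\beta\in x_{n+1}$, then the definition of $B$ gives $x_k\in B_{s,\beta}$ for all $k>n$, so $(s,B_{s,\beta})\in G$. It follows that
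$$C\cap(b(s),\delta_{n+1})=\emptyset.$$
But $h(\delta_n)\in C$ and $h(\delta_n)>g(\delta_n)\geq b(s)$. Therefore $h(\delta_n)\geq\delta_{n+1}$.

By induction, the $k$-th iterate of $h$ satisfies $h^k(\delta_m)\geq\delta_{m+k}$. So $\langle h^k(\delta_m)\mid k<\omega\rangle$ is cofinal in $\lambda$. This sequence belongs to $N$, a contradiction.
\end{proof}

It remains to destroy a stationary subset of $S^\lambda_\omega$ by a small $\kappa$-distributive forcing.

\begin{definition}
For $S\subseteq S^\lambda_\omega$, let $\Q_S$ be the set of closed bounded subsets of $\lambda$ which are disjoint from $S$ and have order type less than $\kappa$, ordered by end extension.
\end{definition}

Any condition can be extended by an arbitrarily large successor ordinal. So the union of a generic filter for $\Q_S$ is a club in $\lambda$ disjoint from $S$.

In \cite{BG}, a suitable forcing of this kind is obtained from theorems of Krueger \cite{Kru} and Abraham-Shelah \cite{AS} on fat sets. The next lemma is a variant of the special case needed there. We prove it directly, by running $\kappa$ constructions at once.

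\begin{lemma}\label{shoot}
There is a stationary $S\subseteq S^\lambda_\omega$ such that $\Q_S$ is $\kappa$-distributive.
\end{lemma}

\begin{proof}
The set $S^\lambda_\omega$ splits into $\lambda$ disjoint stationary sets \cite[Chapter 8]{Jec}. Suppose that the lemma fails for each of them, and attach to each the number of dense open sets in a counterexample to distributivity. As $\lambda>\kappa$, some number $\gamma<\kappa$ occurs at least $\kappa$ times. Thus we have disjoint sets $S_\xi$ for $\xi<\kappa$, conditions $p_{\xi,0}\in\Q_{S_\xi}$, and dense open sets $D_{\xi,i}\subseteq\Q_{S_\xi}$ for $i<\gamma$, such that $p_{\xi,0}$ has no extension in $\bigcap_{i<\gamma}D_{\xi,i}$.

We build an increasing continuous sequence $\langle\beta_i\mid i\leq\gamma\rangle$ in $\lambda$, starting from $\beta_0=0$. Call $\xi$ \emph{alive at $i$} if $\beta_j\notin S_\xi$ for all $j\leq i$. Along the way we extend the descending sequence $p_{\xi,0}\geq p_{\xi,1}\geq\cdots$ for as long as $\xi$ is alive.

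At a successor step, for each $\xi$ alive at $i$, choose $p_{\xi,i+1}\leq p_{\xi,i}$ in $D_{\xi,i}$ with maximum above $\beta_i$. Since $\lambda>\kappa$ is regular, we can choose $\beta_{i+1}<\lambda$ above $\beta_i$ and all these maxima. At a limit step $i$, let $\beta_i=\sup_{j<i}\beta_j$, and for $\xi$ alive at $i$ let
$$p_{\xi,i}=\bigcup_{j<i}p_{\xi,j}\cup\{\beta_i\}.$$
This is a condition, because $\bigcup_{j<i}p_{\xi,j}$ has order type less than $\kappa$ and supremum $\beta_i\notin S_\xi$.

Each $\beta_i$ lies in at most one $S_\xi$ and $\gamma<\kappa$, so some $\xi$ is alive at $\gamma$. Then $p_{\xi,\gamma}$ extends $p_{\xi,0}$ and lies in every $D_{\xi,i}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Take $S$ from Lemma \ref{shoot}. By Theorem \ref{solovay}(1), $|\Q_S|=\lambda^{<\kappa}=\lambda$. Suppose that $\U$ is normal, $G\subseteq Pr(\U)$ is $V$-generic, and $H\in V[G]$ is $V$-generic for $\Q_S$. By distributivity $\lambda$ has uncountable cofinality in $V[H]$, while $\bigcup H$ is a club disjoint from $S$. This contradicts Theorem \ref{preservation} for $N=V[H]$.
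\end{proof}

\end{document}
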